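\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Langton's Ant Is Physically Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Langton's ant is physically universal in the moving head model, up to its parity invariant and a clock of period four.
In particular, every function on the colorings of a finite square can be implemented by a suitable choice of the surroundings, and the ant is topologically transitive on each parity class.
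This answers several questions of Salo and T\"orm\"a.
For a generic initial coloring, the ant visits every cell infinitely often.
We also give a coloring for which the cells visited infinitely often form two rows, which refutes a conjecture of Lutfalla.
\end{abstract}

\section{Introduction}

A dynamical system on a lattice is controllable in a weak sense if a given pattern in a finite region can be made to evolve into any other one by a suitable choice of the surroundings.
Janzing~\cite{Ja10} proposed a much stronger notion.
A system is \emph{physically universal} if, for every finite region and every function on its patterns, one choice of the surroundings and one waiting time implement the function on all inputs at once.
The surroundings then form a machine that reads and rewrites the region while obeying the same law as the region itself.

Schaeffer~\cite{Sc15} constructed the first physically universal cellular automaton, and a one-dimensional example was given in~\cite{SaTo17}.
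Salo and T\"orm\"a~\cite{SaTo23} extended the notion to Turing machines, viewed as dynamical systems in the sense of K\r{u}rka~\cite{Ku97}, and constructed a two-dimensional example.
These systems were designed for the purpose.
Each has a vacuum through which signals travel without leaving a trace, and the proofs probe the region through this vacuum.

The machine of~\cite{SaTo23} resembles Langton's ant~\cite{La86}, which turns left or right according to the color of its cell and flips that color.
The last section of that paper asks whether the ant itself is physically universal up to parity.
It also raises weaker questions: whether this holds for patterns without a head, whether it holds for such patterns of size $2 \times 2$, whether every single pattern can be erased, and whether any aperiodic turmite is physically universal.
The authors expected the main question to be hard without progress on topological transitivity and on the highway conjecture, which predicts the eventual motion of the ant from finite colorings (see~\cite{GaLuRa24}).

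Few general theorems about the ant are known.
Bunimovich and Troubetzkoy proved that it leaves every finite set~\cite{BuTr92}, and that it is topologically transitive in the moving tape model~\cite{BuTr93}, where the target pattern need not appear in the place of the initial one.
Etse~\cite{Et26} recently bounded the escape time from an $n \times n$ square by $(n+1)!$.
The ant can evaluate circuits that have been drawn for it in advance~\cite{GaMoGo02,MaGaHeMo18}.
None of these results gives control over a region whose contents we did not choose.

We prove that Langton's ant is physically universal.
Besides parity there is one more elementary obstruction, a clock of period four, and Theorem~\ref{thm:Main} says that there are no others.
The weaker questions above thus have positive answers.
The proof does not use the highway conjecture, and it gives no useful bound on the running time.

The difficulty is that the ant has no vacuum.
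It changes every cell it crosses, so each visit to the region damages the way in.
We first imagine an operator who stands on a vertical line, sees where the ant comes out, and sends it back in on a row of their choice.
Such an operator can move particles up a column one step at a time, and this suffices to read and rewrite everything west of the line.
We then replace the operator by a bundle of horizontal wires that can be used many times.
The main technical step is to get the ant into and out of any wire of the bundle, destroying only a piece that will not be needed again.

The division into an abstract operator and its realization follows the border processes of~\cite{SaTo23}.
Single-use wires and crossings come from~\cite{GaMoGo02,MaGaHeMo18}, and the description of colors as mirrors from the lattice gas models of~\cite{RuCo88,BuTr92}.
The reading procedure is a homing experiment in the spirit of Moore~\cite{Mo56}.
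All local computations are displayed in the text and can be checked by hand.

\section{Preliminaries}
\label{sec:Prelim}

The first coordinate of $\Z^2$ increases to the east and the second to the north.
A \emph{configuration} consists of a coloring of $\Z^2$ by $\cL$ and $\cR$ and at most one ant, which has a position and the direction in which it arrived there.
In one step of the map $M$, the ant turns left on $\cL$ or right on $\cR$, flips the color of its cell, and moves forward.
Configurations without an ant are fixed.
The map is reversible: an ant that is turned back along the edge it has just crossed retraces its path and undoes its flips.
The rule is invariant under rotations, and under reflections combined with the exchange of colors.
We call the latter symmetries \emph{mirror images}.

The \emph{parity} of an ant at $(x,y)$ is $x+y \bmod 2$ if its direction is horizontal, and $x+y+1 \bmod 2$ otherwise.
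It never changes.
For an ant of parity $0$, the cells with $x+y$ even are entered horizontally and are called \emph{H-cells}.
The others are entered vertically and are called \emph{V-cells}.
The pair $(x \bmod 2, y \bmod 2)$ runs through the cycle $(0,0), (0,1), (1,1), (1,0)$, forward for parity $0$ and backward for parity $1$.
The \emph{phase} $\varphi \in \Z/4\Z$ is the number of steps along this cycle since $(0,0)$.
It increases by one at each step.

\begin{lemma}[\cite{BuTr92}]
\label{lem:Corner}
If the ant uses only the south and east edges of a cell during some period, then it visits the cell at most once during that period.
\end{lemma}

\begin{proof}
Only one of the two edges can be used for entering, so all visits make the same turn.
But consecutive visits make opposite turns.
\end{proof}

Applying the lemma to the westmost of the northmost cells that are visited infinitely often, we see that the ant leaves every finite set.

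Consider a walk that alternates between horizontal and vertical steps.
The ant follows it from a suitable coloring if and only if successive turns at each cell are opposite.
A \emph{line} is such a walk that visits no cell twice.
The sign of every step can be chosen freely, so any system of disjoint directed curves can be drawn with disjoint lines after magnification.
Two lines may also cross by sharing an edge, as in
\[
(-1,0) \to (0,0) \to (0,1) \to (1,1)
\quad \text{and} \quad
(1,0) \to (0,0) \to (0,1) \to (-1,1).
\]
The two walks make opposite turns in both shared cells.
The crossing therefore works if one of the lines is designated as the first, and the other is used only after it.

\section{Physical Universality of the Ant}

Let $B \subset \Z^2$ be a finite square.
A \emph{pattern} on $B$ is a coloring of $B$ with at most one ant, and a \emph{context} is the same on $\Z^2 \setminus B$.
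We only combine patterns and contexts that have at most one ant in total.

\begin{definition}[\cite{SaTo23}]
Let $P = (P_1, \ldots, P_k)$ and $R = (R_1, \ldots, R_k)$ be tuples of patterns on $B$.
We say that $P$ is \emph{physically transformable} to $R$ in time $t$ if there is a context $c$ with $M^t(P_j \sqcup c)|_B = R_j$ for all $j$.
A tuple $P$ of patterns that contain an ant is \emph{context-separable} if the configurations $P_j \sqcup c$ have pairwise disjoint orbits for some context $c$.
\end{definition}

For Langton's ant, the choice of context in the last definition is irrelevant.
In particular, context-separability is equivalent to the condition of disjoint $0$-orbits used in the main theorem of~\cite{SaTo23}.

\begin{lemma}
\label{lem:Separable}
If $P$ is context-separable, then the configurations $P_j \sqcup c$ have pairwise disjoint orbits for every context $c$.
\end{lemma}

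\begin{proof}
Suppose $M^s(P_j \sqcup c) = P_i \sqcup c$ with $i \neq j$ and $s \geq 0$.
Every cell outside $B$ is flipped an even number of times during these $s$ steps.
If the ant leaves $B$, we may assume by rotation that it visits a row north of $B$.
By Lemma~\ref{lem:Corner}, the westmost of the northmost visited cells is then flipped exactly once, a contradiction.
So the ant stays in $B$, and the same equality holds for every context.
\end{proof}

The following is our main result.

\begin{theorem}
\label{thm:Main}
Let $P$ be a context-separable $k$-tuple of patterns on $B$ whose ants all have parity $\pi$, and let $R$ be any $k$-tuple of patterns on $B$.
Then $P$ is physically transformable to $R$ if and only if there is an $r \in \Z/4\Z$ such that every $R_j$ that contains an ant has parity $\pi$ and phase $\varphi(P_j) + r$.
In that case, every sufficiently large time $t \equiv r \pmod 4$ is possible.
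\end{theorem}

The question in~\cite{SaTo23} mentions only parity.
The theorem shows that the answer is positive once the phase is also taken into account.
Let $X_\pi$ be the compact space of configurations that have no ant or an ant of parity $\pi$.

\begin{corollary}
\label{cor:Main}
\begin{enumerate}
\item For every function $g : \{\cL,\cR\}^B \to \{\cL,\cR\}^B$ there are a context $c$ and a time $t$ with $M^t(Z \sqcup c)|_B = g(Z)$ for all $Z \in \{\cL,\cR\}^B$.
\item The map $M$ is topologically transitive on $X_0$ and on $X_1$.
\item For a residual set of initial colorings, an ant started at the origin visits every cell infinitely often, and every finite coloring appears at every position infinitely often.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim, enlarge $B$ and add to every $Z$ the same ant, placed so that it leaves the larger square at once.
The resulting tuple is context-separable, since one pattern can evolve into another only inside the square.
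Extend the targets without an ant.
The second claim is the case $k=1$ of the theorem, because every nonempty open subset of $X_\pi$ contains a cylinder that specifies an ant.
By Baire's theorem, a residual set of points of $X_\pi$ then returns to every nonempty open set infinitely often.
Fixing the ant defines an open subset of $X_\pi$, which gives the third claim.
\end{proof}

From now on, the ant has parity $0$.

\section{Wires}

In this section we follow the ant one row at a time.
It enters a row at a V-cell, moves to an adjacent H-cell, and leaves the row, having flipped both cells.
The color of the V-cell determines the direction of the move:
\[
\begin{array}{l|cc}
 & \cR & \cL \\ \hline
\text{arriving from above} & \text{west} & \text{east} \\
\text{arriving from below} & \text{east} & \text{west}
\end{array}
\]
If the two cells had the same color, the ant is reflected to the side it came from.
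Otherwise it passes through the row.
We write $X(a,b)$ for a visit to row $X$ that begins in column $a$ and ends in column $b$, and add $\up$ or $\dn$ if the ant passes through.
The color in column $a$ of row $X$ is $X_a$.

A row $U$ and the row $D$ below it form an \emph{eastbound channel} over an interval of columns if $U$ is $\cR$ and $D$ is $\cL$ there.
With the opposite colors they form a \emph{westbound channel}.
In local computations we number the columns so that the V-cells of $U$ are even.
An ant in an eastbound or westbound channel makes the \emph{run}
\[
\ldots, U(0,1), D(1,2), U(2,3), \ldots
\qquad \text{or} \qquad
\ldots, U(2,1), D(1,0), U(0,-1), \ldots,
\]
respectively, and reverses the channel behind it.
An eastbound run \emph{drops in} at $p$ if it begins with $U(p,p+1)\dn$, and \emph{climbs out} at $q$ if it ends with $U(q,q+1)\up$.
Such a run leaves $U_p = \cR$, and on $[p+1,q]$ it leaves $U$ colored $\cL$ and $D$ colored $\cR$.
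We use the same terms, and the next lemma, for mirror images.

\begin{lemma}
\label{lem:Ends}
Suppose an eastbound run has been made in $(U,D)$, and $D$ is $\cL$ beyond its ends.
Let $T$ and $F$ be the next two rows below $D$.
\begin{enumerate}
\item[(a)] If the run dropped in at $p$, a run back along the reversed channel ends with $D(p+1,p)\dn$.
If $T$ is $\cR$, the ant thereby drops into the westbound channel $(D,T)$.
\item[(b)] If instead $T$ is $\cL$ and $F$ is $\cR$, the returning ant goes on to drop into the westbound channel $(T,F)$.
\item[(c)] If the run climbed out at $q$ and $T$ is $\cR$, a westbound run in $(D,T)$ that comes from beyond $q$ climbs out there and continues as a westbound run in $(U,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p = 0$.
After the visit $U(2,1)$ of the returning ant, we have $U_0 = U_1 = D_1 = \cR$ and $D_0 = \cL$.
The next visit is $D(1,0)\dn$, which proves (a).
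In case (b) the ant continues with
\[
T(0,1),\ D(1,0)\up,\ U(0,1),\ D(1,0)\dn,\ T(0,-1)\dn .
\]
In case (c) we have $D_q = \cR$ and $D_{q+1} = \cL$, so the ant makes $D(q+1,q)\up$ and then $U(q,q-1)$.
\end{proof}

A \emph{bundle} is a stack of disjoint, adjacent channels, called \emph{wires} and numbered $1, 2, \ldots$ from the top.
We are free to choose the initial colors above it.
If two adjacent wires have the same direction, the two rows where they touch form a channel of the opposite direction, called a \emph{seam}.
An interval of columns is \emph{clean} for wire $i$ if wires $1, \ldots, i$ are channels throughout it and the space above it is unused.

An \emph{excursion} takes the ant from above the bundle into it and back out at the top.
Excursions begin and end in small gadgets called \emph{ports}, which are far apart and will be joined by lines in Section~\ref{sec:Plans}.

\begin{definition}
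An \emph{entry gate} for wire $i$ is a finite sequence of excursions, after which the ant can be sent in from above once more so that it drops into wire $i$.
An \emph{exit gate} is a finite sequence of excursions, after which an ant that arrives along wire $i$ leaves the bundle at the top.
A gate is built in a clean interval, its \emph{zone}, and must satisfy the following conditions.
\begin{enumerate}
\item[(G1)] Apart from the runs in wire $i$ of the ant that it serves, the gate touches only cells that lie in its zone and above the lower row of wire $i$.
\item[(G2)] In an exit gate, the last run in wire $i$ climbs out, after crossing an interval of prescribed length that is left clean.
\end{enumerate}
\end{definition}

Once wire $i$ has both kinds of gates, we can make a run in it between two zones.
This reverses it on an arbitrarily long interval, which is again clean.

\begin{lemma}
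\label{lem:Seam}
Suppose wire $i$ has entry and exit gates in all sufficiently long clean intervals.
If wire $i+1$ has the same direction, we can also make the ant drop into the seam between them, and we can prepare an exit for an ant that runs along this seam.
Apart from the run in the seam, both constructions touch only wires $1, \ldots, i$, in a bounded zone.
\end{lemma}

\begin{proof}
Make a run in wire $i$.
To enter the seam, build an entry gate between the two zones of this run and send the ant back along the reversed wire.
It drops into the seam by Lemma~\ref{lem:Ends}(a).
To exit from the seam, build an exit gate for the reversed wire in the clean interval given by (G2), and use Lemma~\ref{lem:Ends}(c).
In both cases (G1) shows that the seam is intact where the ant needs it.
\end{proof}

\begin{proposition}
\label{prop:Gates}
For every $i$, wire $i$ has entry and exit gates in every sufficiently long clean interval, whatever the directions of wires $1, \ldots, i$.
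\end{proposition}

\begin{proof}
We use induction on $i$.
By taking mirror images, it is enough to treat one direction of wire $i$ for each kind of gate.

\emph{The top wire.}
Let wire $1$ be eastbound, and choose local coordinates so that its upper row $U$ has height $0$ and $(0,0)$ is a V-cell.
We write walks as words in the compass directions.
The entry port is the walk \texttt{WSWNESES} from $(1,1)$.
It makes the visits $U(0,-1)$ and $U(0,1)\dn$, so the ant drops in.
The exit port is prepared by the walk \texttt{SESESWNENE} from $(-2,3)$, which makes the visit $U(0,-1)$.
A later run then climbs out with $U(-2,-1)\up$ and continues from $(-1,0)$ with \texttt{NWNEN}.
In both ports, successive turns at each cell above $U$ are opposite, so suitable initial colors produce these walks.
The free ends of the walks can be extended upward by disjoint lines.

\emph{Entry gates.}
Let $i \geq 2$ and let wire $i$ be westbound.
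Make wire $i-1$ eastbound on a long clean interval, and make a run in it there.
Then build an entry gate for the reversed part.
An ant sent in through this gate drops into wire $i$ by Lemma~\ref{lem:Ends}(b).

\emph{Exit gates.}
Let $i \geq 2$ and let wire $i$ be eastbound.
Choose a column $0$, the \emph{axis}, in the middle of the zone, in which the upper rows of the wires have V-cells.
Over a long central interval, we place an extra wire $0$ on top of wire $1$.
Initially it is westbound, except that its four cells in columns $-1$ and $0$ are flipped.

The preparation consists of runs in wires $0, \ldots, i-1$.
The gates of wire $0$ are ports on its own top side.
The gates of the other wires exist by induction and are built outside the central interval.
Each new zone is placed closer to the axis than the earlier ones of its kind, where the wires are still clean.
The number of runs is bounded in terms of $i$, so a sufficiently long interval has room for all of them.
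We begin by making wires $1, \ldots, i-1$ eastbound around the axis.

\emph{Step 1: moving a defect down.}
Let $(U,D)$ be a wire, with row $S$ above it and row $T$ below it.
Suppose the wire is westbound except that its four cells in columns $-1$ and $0$ are flipped, and suppose $T$ is $\cR$.
A westbound run across the axis makes the visits
\begin{equation}
\label{eq:West}
\ldots,\ U(2,1),\ D(1,0)\dn,\ T(0,-1),\ D(-1,-2)\up,\ U(-2,-3),\ \ldots
\end{equation}
Afterwards the wire is eastbound, except that $D_{-1} = D_0 = \cR$, and we have $T_{-1} = T_0 = \cL$.
We call this a \emph{defect below the wire}.

Suppose next that $(U,D)$ is eastbound and there is a defect below the wire above it.
Thus $S_{-1} = S_0 = \cR$ and $U_{-1} = U_0 = \cL$.
An eastbound run makes the visits
\begin{equation}
\label{eq:East}
\ldots,\ D(-3,-2),\ U(-2,-1)\up,\ S(-1,0),\ U(0,1)\dn,\ D(1,2),\ \ldots
\end{equation}
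This repairs the wire above and leaves $(U,D)$ in the state required for~\eqref{eq:West}.

We apply~\eqref{eq:West} to wire $0$, and then~\eqref{eq:East} and~\eqref{eq:West} to each of the wires $1, \ldots, i-1$ in turn.
From now on, let wires $i-2$, $i-1$ and $i$ be $(Q,S)$, $(U,D)$ and $(T,F)$.
Near the axis all three are eastbound, except for a defect below $(U,D)$.

\emph{Step 2: a reflection.}
West of the axis, prepare an exit from the seam $(D,T)$ by Lemma~\ref{lem:Seam}.
Closer to the axis, send the ant into $(U,D)$.
Since $D_{-1} = \cR$, it is turned back:
\[
\ldots,\ D(-3,-2),\ U(-2,-1),\ D(-1,-2),\ U(-2,-3),\ \ldots
\]
By Lemma~\ref{lem:Ends}(a) it drops into the seam, and it leaves through the prepared exit.
Near the axis, $(U,D)$ is now eastbound except that $U_{-1} = \cL$ and $D_0 = \cR$.

\emph{Step 3: a run that ends at the axis.}
Reverse $(Q,S)$ by a run across the axis.
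West of the axis, build an entry gate for $(U,D)$ and, closer to the axis, an exit gate for the westbound wire $(Q,S)$.
Send the ant into $(U,D)$.
At the axis it makes the visits
\[
U(-2,-1)\up,\ S(-1,0),\ U(0,-1),\ S(-1,-2)\up,\ Q(-2,-3),\ \ldots,
\]
and it leaves along $(Q,S)$.
Now $(U,D)$ is westbound from the entry gate up to column $-2$, and $D_{-1} = \cL$.
Build an exit gate for this westbound part.
This completes the preparation.

\emph{Using the gate.}
Let an ant arrive from the west along $(T,F)$.
Away from the axis, this wire has been touched only by the run in the seam in Step~2.
By Lemma~\ref{lem:Ends}(c) and (a), the ant climbs out at the western end of that run, follows the reversed seam, and drops back into $(T,F)$ at its eastern end.
At the axis we still have $T_{-1} = \cL$, so it makes the visits
\[
T(-2,-1)\up,\ D(-1,-2)\up,\ U(-2,-3),\ \ldots
\]
It then runs west along $(U,D)$ and leaves through the last gate.
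Condition (G1) holds by construction.
For (G2), leave an interval of the prescribed length between the central interval and the nearest zone to its west.
\end{proof}

\section{Plans}
\label{sec:Plans}

The \emph{cut} $x$ is the vertical line between columns $x$ and $x+1$.
The ant crosses it westward on rows $y \equiv x \pmod 2$, and we call such a crossing an \emph{entrance}.
On the other rows it crosses eastward, in an \emph{exit}.
We identify a crossing with its row.
A \emph{round} is an entrance together with the following exit.

\begin{definition}
A \emph{history} is a finite alternating sequence of exits and entrances at a cut.
A \emph{plan} is a finite set of histories, none a prefix of another, such that any two of them first differ at an exit.
Such a place is called a \emph{fork}.
\end{definition}

A plan instructs an operator at the cut: the exits seen so far determine where the ant is sent in next.
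We say that a structure east of the cut \emph{realizes} the plan if, as long as the exits follow a history, it returns the ant through the entrances of that history.

We now follow the ant one column at a time.
A cell is \emph{occupied} by a \emph{particle} if it is an H-cell of color $\cR$ or a V-cell of color $\cL$, and it is \emph{empty} otherwise.
An occupied cell deflects the ant like the mirror $\backslash$, and an empty cell like the mirror $/$.
This gives three rules for two cells $y$ and $y+1$ of a column.
\begin{enumerate}
\item[(C1)] Suppose $y$ is occupied and $y+1$ is empty.
An ant that enters the H-cell of this pair from the east moves the particle to $y+1$ and leaves eastward from the other cell.
We call this a \emph{hop}.
\item[(C2)] Suppose both are occupied and $y$ is the H-cell.
An ant that enters $y$ from the east empties both and leaves westward from $y+1$.
\item[(C3)] Suppose both are empty and $y$ is the H-cell.
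An ant that enters $y$ from the west fills both and leaves eastward from $y+1$.
\end{enumerate}

A column is \emph{standard} if all sufficiently low cells are occupied and all sufficiently high cells are empty.
Hops can give a standard column any prescribed contents on a finite interval $J$.
First move all particles in or above $J$ far up, and then bring particles up from below, starting with the highest one in both cases.

\begin{lemma}
\label{lem:Peel}
Consider a plan at the cut $x$.
Let column $x+1$ be standard, and let it be empty at $b$ and $b+1$ whenever a history begins with an exit $b$.
Then the plan is realized by this column together with a plan at the cut $x+1$.
Each entrance $a$ becomes $a-1$, each exit $b$ becomes $b+1$, and the inserted rounds are hops in column $x+1$.
\end{lemma}

\begin{proof}
Let $J$ be an interval that contains all rows of the plan and their neighbors.
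Before an entrance $a$, use hops to make $a-1$ and $a$ the only occupied cells of $J$.
Then send the ant in at $a-1$.
By (C2) it crosses the cut $x$ at $a$ and leaves $J$ empty.
By (C3), an exit at $b$ then leads to an exit at $b+1$.
\end{proof}

\begin{proposition}
\label{prop:Realize}
Consider a plan at the cut $0$ whose histories begin with an exit and end with an entrance.
Let $W$ be a rectangle whose east side lies on the cut and contains all rows of the plan.
Then some coloring of the complement of $W$ realizes the plan.

Moreover, there are numbers $T_h$, one for each history $h$, with the following property.
Given any integers $d_h$, for all sufficiently large $n$ the coloring can be chosen so that the ant spends exactly $T_h + 4(n + d_h)$ steps outside $W$ during $h$.
\end{proposition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw [fill=black!15] (-3,-1) rectangle (0,1);
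\node at (-1.5,0) {$W$};
\draw [->] (0,1.5) -- (-3.6,1.5) -- (-3.6,-1.5) -- (0,-1.5);
\draw [->] (0,2) -- (-5,2) -- (-5,-2) -- (0,-2);
\draw (0,-3) rectangle (0.6,3);
\draw (0.6,-3) rectangle (1.2,3);
\node [below] at (0.3,-3) {$1$};
\node [below] at (0.9,-3) {$2$};
\foreach \y in {-3,-2.5,...,3}{ \draw (1.2,\y) -- (13,\y); }
\foreach \x in {3,6.5,10}{ \draw [fill=black!15] (\x,3) rectangle (\x+2,3.4); }
\draw [->] (10.5,3.4) -- (10.5,3.9) -- (7.5,3.9) -- (7.5,3.4);
\draw [->] (11.5,3.4) -- (11.5,4.4) -- (4,4.4) -- (4,3.4);
\end{tikzpicture}
\end{center}
\caption{The realization of a plan, not to scale. From west to east: the arcs around $W$, columns $1$ and $2$, and the bundle with three stations at a fork.}
\label{fig:Layout}
\end{figure}

\begin{proof}
We move the operator east in several steps, simplifying the plan each time, and finally remove the operator.
Figure~\ref{fig:Layout} shows the result.

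\emph{Step 1: forks lead north.}
Apply Lemma~\ref{lem:Peel} a large even number of times.
Each application raises the exits and lowers the entrances, and creates no new forks.
We may therefore assume that at every fork, other than the very first exit, all possible exits lie north of the preceding entrance.
We enlarge $W$ to contain the finitely many cells used, and call the new cut $0$ again.

\emph{Step 2: every entrance lies north of the preceding exit.}
An \emph{arc} is a line in the half-plane $x \leq 0$ that begins with an entrance far north of $W$, goes around $W$, and ends with an exit far south of it.
Before each entrance of the plan, we insert a round through a new arc.
Different prefixes of histories get different arcs, and the arcs are nested and disjoint.
Now every exit $b$ is followed by an entrance $a \geq b+3$.

\emph{Step 3: every entrance is adjacent to the preceding exit.}
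Let column $1$ be empty.
Its H-cells lie on the odd rows.
By (C3), an exit $b$ at the cut $0$ creates particles at $q-1$ and $q$, where $q = b+1$, and leads to the exit $q$ at the cut $1$.
For even $r$, let $\Sigma_r$ be the situation where the column has particles only at $r-2$ and $r$, and the last exit was $r$.
We use the following rounds at the cut $1$.
\[
\begin{array}{l|l|l|l}
\text{from} & \text{entrances} & \text{exits} & \text{to} \\ \hline
\text{the exit } q & q+1,\ q-1,\ q+1 & q,\ q,\ q+2 & \Sigma_{q+2} \\
\Sigma_r & r+1,\ r-1,\ r-1,\ r+1 & r,\ r-2,\ r,\ r+2 & \Sigma_{r+2}
\end{array}
\]
All of these are hops, and they lead to $\Sigma_a$.
We then enter twice at $a-1$.
The first entrance is a hop with exit $a-2$.
By (C2), the second takes the ant across the cut $0$ at $a$ and empties the column.
We have obtained a plan at the cut $1$ in which every exit $e$ is followed by the entrance $e+1$ or $e-1$.

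\emph{Step 4: the operator needs only channels.}
Fill the columns $x \geq 3$ with a bundle that covers a large interval of rows.
For even $e$, the rows $e$ and $e-1$ form a wire, which in this step we call wire $e$.
A westbound run in it ends with the entrance $e$ at the cut $2$.
If the wire is eastbound, the exit $e-1$ starts a run in it.
Similarly, the seam formed by the rows $e+1$ and $e$ leads to the entrance $e$, and after that it accepts the exit $e+1$.

A \emph{wave} at $e$ consists of a particle at $e-1$ in column $2$ and a westbound wire $e$.
Suppose the cells $e$ and $e+1$ are empty and wire $e+2$ is eastbound.
Send the ant in along wire $e$ twice.
The first time, the particle hops to $e$ and the ant returns along wire $e$.
The second time, the particle hops to $e+1$ and the ant returns along wire $e+2$.
So the wave has moved to $e+2$.

Initially, column $2$ is empty and all wires are eastbound, except for a supply of waves on every second wire far to the south.
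We always take the highest wave from the supply.
To \emph{discard} a wave, we move it far north and leave it just below the waves discarded earlier.
The number of waves needed depends only on the plan at the cut $1$, so there is room for all of them.

By (C3), an exit $e$ at the cut $1$ creates a wave at $e+2$ and one more particle at $e$, which we call the \emph{marker}.
We discard the wave and move the marker to the row $a = e \pm 1$ of the next entrance.
\begin{itemize}
\item If $a = e+1$, send the ant in along the seam formed by the rows $e+1$ and $e$.
The marker hops to $e+1$, and the ant returns along the same seam.
\item If $a = e-1$, bring a wave to $e$ and send the ant in along wire $e$ once.
The marker hops to $e+1$, and the ant returns along wire $e+2$.
This is a wave at $e+2$, which we discard.
The particle left at $e-1$ is the new marker.
\end{itemize}
Next bring a wave to $a-1$ and send the ant in along wire $a-1$ twice.
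The first entrance moves the particle of the wave to $a-1$.
By (C2), the second takes the ant across the cut $1$ at $a$.
Apart from the supply and the discarded waves, column $2$ is now empty and all wires are eastbound, so we are ready for the next exit.

Every round at the cut $2$ has one of the following forms.
\begin{enumerate}
\item[(i)] The ant goes in along one wire and returns along another, or along one of several others.
\item[(ii)] It goes in and returns along the same wire, and the wire below is eastbound.
\item[(iii)] It goes in and returns along the seam between two eastbound wires.
\end{enumerate}
Forks have the form (i).
Indeed, an entrance $a$ and an exit $b > a$ at the cut $0$ use the wires through the rows $a-2$ and $b+2$, and these are different.

\emph{Step 5: removing the operator.}
Each round gets its own \emph{station}, an interval of columns in which the ant prepares the necessary gates just before the round, using Proposition~\ref{prop:Gates} and Lemma~\ref{lem:Seam}.
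For (i), we build an entry gate and one exit gate for each possible exit.
Their zones are disjoint, and those of higher wires lie farther west.
By (G1), no gate obstructs the run served by another.
For (ii) and (iii), the returning ant drops into the wire below, by Lemma~\ref{lem:Ends}(b) and (a) respectively.
So we build an exit gate for that wire east of the entry gate.
The last entrance of a history needs only an entry gate.
The first exit needs only exit gates, which we include in the initial coloring in their prepared state.

The stations form a rooted tree that branches at the forks.
Place each station east of all its descendants, so that the subtrees of different children occupy disjoint intervals.
Outside its own station, a round only reverses whole channels from column $3$ up to that station.
An unused station does not affect the bundle.
Hence every station is clean when its turn comes.

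It remains to join the ports by lines above the bundle.
Within a station they are used in a fixed order, and we join them in that order.
From each final exit port of a station, a line leads to the first port of the corresponding child.
Order the children so that these lines form nested arches, with the westmost exit leading to the nearest child.
Keep the lines of each subtree below the arches that pass over it.
Then, of any two lines that cross, one is used before the other in every history that uses the other.
So the crossings of Section~\ref{sec:Prelim} suffice, and the plan is realized.

\emph{Step 6: timing.}
The last arc of a history is used by no other history.
Choose these arcs to be the outermost ones, and let each have two long horizontal legs, well separated from the other legs.
Let $T_h$ be the time spent outside the original rectangle during $h$.
Moving the western ends of all these arcs two columns west adds $8$ steps to each history and changes nothing else.
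On the eastbound leg \texttt{ESENESEN}$\cdots$ of a single arc, replacing \texttt{ESENESEN} by \texttt{ENWNENESESES} adds $4$ steps to one history.
Long legs have room for any fixed number of such detours.
This proves the last claim.
\end{proof}

\section{Implementation of Transformations by Plans}

In this section an operator stands at the cut $0$, and $W$ is a rectangle whose east side lies on the cut.
An \emph{extension} of $W$ is a larger such rectangle together with a coloring of the added cells.
It is convenient to work with infinite standard columns, but each construction uses only finitely many cells and so fits in an extension.

\begin{lemma}
\label{lem:Steer}
For every coloring of $W$ with an ant, there is an extension in which the ant reaches the cut $0$.
The same holds backward in time.
\end{lemma}

\begin{proof}
The ant leaves $W$.
If it does not leave through the cut, lead it around $W$ to the cut by a line.
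\end{proof}

\begin{lemma}
\label{lem:Rewrite}
For any two colorings $Z$ and $Z^*$ of $W$, there are an extension and a sequence of rounds that change $Z$ into $Z^*$.
\end{lemma}

\begin{proof}
Extend all columns of $W$ to standard columns.
We show by induction on $x$, from west to east, that some sequence of rounds at the cut $x$ gives the columns up to $x$ their desired contents.
For the westmost column, hops suffice.
Given such a sequence at the cut $x$, realize it through column $x+1$ by Lemma~\ref{lem:Peel}, and then rewrite column $x+1$ by hops.
\end{proof}

\begin{lemma}
\label{lem:Separate}
For any two distinct colorings $Z$ and $Z'$ of $W$, there are an extension and a sequence of entrances, each of which leads to an exit for both colorings, such that the two sequences of exits differ.
\end{lemma}

\begin{proof}
We treat the columns of $W$ from east to west, applying the same entrances to both colorings.
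When we come to column $x$, we assume that all exits so far have been the same, that the columns $x+1, \ldots, 0$ are standard and equal in the two cases, and that no cell outside $W$ and these columns has been visited.
Extend column $x$ to a standard column.
By Lemma~\ref{lem:Peel}, we can carry out any finite sequence of rounds at the cut $x$, and two different exits in the last round give different exits at the cut $0$.

Choose an infinite sequence of hops in column $x$ that is valid for $Z$ and flips every cell of the column infinitely often.
For example, alternately empty and fill larger and larger intervals.
Apply the same entrances to $Z'$.
By Lemma~\ref{lem:Corner}, after each entrance the ant either exits at the cut $x$ or steps on a cell outside $W$ and west of column $x$.

If it steps on such a cell, we lead it by a line through unvisited cells to a place far to the north where column $x$ is empty.
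By (C3) it exits there, on a different row than for $Z$.
So the lemma is proved in this case, and also if the ant ever exits directly on a different row than for $Z$.

Suppose that neither happens.
Then only finitely many of the rounds for $Z'$ go west of column $x$.
Otherwise some cells of $W$ west of column $x$ would be visited infinitely often, and the northmost of the westmost such cells would contradict Lemma~\ref{lem:Corner}.
Every later round visits just two cells of column $x$, with the same entrance and exit as for $Z$.
These two cells therefore have the same colors in both cases.
Since every cell of the column takes part in a later hop, the two copies of column $x$ are equal after finitely many rounds.
We stop there and proceed to column $x-1$.

If we get through all columns in this way, then $Z$ and $Z'$ have been turned into the same coloring by rounds with the same exits.
Undoing the rounds one at a time gives $Z = Z'$, a contradiction.
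\end{proof}

\section{Physical Universality}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The condition is necessary, because parity is invariant and the phase increases by one at each step.
For sufficiency, we may assume $\pi = 0$ after a translation.
If $R_j$ has no ant, extend it to a slightly larger square by adding, outside $B$, an ant of parity $0$ and phase $\varphi(P_j) + r$.
Let $W$ be a rectangle that contains all these squares.
After a translation by a vector with even coordinates, its east side lies on the cut $0$.
Color $W \setminus B$ arbitrarily.

We call the evolution that starts from $P_j$ the $j$th \emph{world}.
We build a plan in three stages, repeatedly replacing $W$ by an extension.
In every world, the ant stays in the current rectangle whenever it is west of the cut.
An extension therefore does not affect the part of the plan that has already been built.

First, apply Lemma~\ref{lem:Steer} to the worlds one after another, so that in each of them the ant reaches a first exit.

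Second, suppose that worlds $i \neq j$ have the same history so far.
Their current colorings of $W$ differ.
Otherwise, by reversibility, they would already have agreed at the first exit, and the orbits of $P_i$ and $P_j$ would meet in a common context, contrary to Lemma~\ref{lem:Separable}.
Apply Lemma~\ref{lem:Separate} to these two colorings.
Use the resulting entrances in all worlds that have this history, and pause each world as soon as its exit differs from that of world $i$.
Whenever the ant of some world would leave $W$ elsewhere than at the cut, apply Lemma~\ref{lem:Steer}.
This increases the number of distinct histories.
After finitely many repetitions, every world has its own history.

Third, consider each world $j$ in turn.
By the backward form of Lemma~\ref{lem:Steer}, after enlarging $W$ there are a coloring $Z^*$ of $W$ and an entrance from which the ant produces $R_j$ without leaving $W$.
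Continue the history of world $j$ with the rounds of Lemma~\ref{lem:Rewrite} that produce $Z^*$, followed by this entrance.

We now have a plan with one history $h_j$ for each world.
Realize it by Proposition~\ref{prop:Realize}.
Together with the coloring of $W \setminus B$, this gives a context in which $P_j$ evolves into $R_j$ at some time $t_j$.
Comparing phases shows that $t_j \equiv r \pmod 4$ for all $j$.
With $d_{h_j} = (t_1 - t_j)/4$, the last claim of the proposition makes all these times equal to $t_1 + 4n$, for any sufficiently large $n$.
\end{proof}

\section{Additional Information and Open Questions}

\subsection{Recurrent cells}

Lutfalla~\cite[Conjecture~1]{Lu25} conjectured that, for every nontrivial generalized ant and every initial configuration, the set of cells visited infinitely often is either empty or the whole plane.
By Corollary~\ref{cor:Main}, the second alternative is generic for Langton's ant.
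There are nevertheless exceptions.

\begin{proposition}
There is a configuration of Langton's ant in which the cells visited infinitely often form two adjacent rows.
\end{proposition}

\begin{proof}
We construct a backward orbit with this property, and then turn the ant around.
Take a single infinite wire with free space on both sides, and let $K$ be large.
For each $n \geq 1$, put entry ports for runs toward the origin near the columns $-Kn$ and $Kn$.
Place them above the wire if $n$ is even, and below it if $n$ is odd.

Suppose the previous run dropped in at the $n$th eastern port, and the ant now drops in at the $n$th western port.
It runs east until it reaches the start of the previous run.
By Lemma~\ref{lem:Ends}(a), it leaves the wire there on the side opposite to the port.
A line takes it to the $(n-1)$st eastern port, which lies on that side.
It runs west, leaves the wire opposite the $n$th western port, and follows a line to the $(n-1)$st western port.
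We are back in the initial situation with $n-1$ in place of $n$.

Each port and line is used once, and the colors that this motion leaves behind do not depend on how far out it started.
Hence there is a configuration in which all but the innermost ports have been used, and whose backward orbit retraces the motion for every $n$.
This orbit visits each cell of the wire infinitely often and every other cell at most twice.
\end{proof}

\subsection{Other turmites}

Salo and T\"orm\"a ask whether some aperiodic turmite is physically universal up to parity, and whether all of them are.
Theorem~\ref{thm:Main} answers the first question.
The second has a negative answer for a simple reason.
The turmite with rule word $\cR\cL\cR\cL$ increments colors modulo $4$ and moves exactly like Langton's ant.
Two patterns that differ by $2$ in one cell keep this difference forever, so they cannot be transformed into the same pattern.

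\begin{question}
Does Theorem~\ref{thm:Main} hold for every turmite whose rule word contains both letters and is not a proper power?
\end{question}

\subsection{Efficiency}

Our construction is far from efficient.
It treats the input patterns one at a time, and each application of Lemma~\ref{lem:Peel} multiplies the number of rounds.
A polynomial time bound cannot be expected without new information on escape times, for which the bound in~\cite{Et26} is factorial.

\begin{question}
Is Langton's ant efficiently physically universal in the sense of~\cite{SaTo23}, up to parity and phase?
\end{question}

Only finitely many cells of our contexts matter, so they can be taken to have finitely many cells of color $\cL$.
The construction says nothing about the motion after the prescribed time, and so it leaves the highway conjecture open.

\begin{thebibliography}{99}

\bibitem{BuTr92}
L.~A. Bunimovich and S.~E. Troubetzkoy.
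\newblock Recurrence properties of Lorentz lattice gas cellular automata.
\newblock {\em J. Statist. Phys.}, 67:289--302, 1992.

\bibitem{BuTr93}
L.~A. Bunimovich and S.~E. Troubetzkoy.
\newblock Topological dynamics of flipping Lorentz lattice gas models.
\newblock {\em J. Statist. Phys.}, 72:297--307, 1993.

\bibitem{Et26}
K.~R. Etse.
\newblock How long can the escaping ant be confined?
\newblock arXiv:2606.26677, 2026.

\bibitem{GaLuRa24}
A.~Gajardo, V.~Lutfalla, and M.~Rao.
\newblock Ants on the highway.
\newblock arXiv:2409.10124, 2024.

\bibitem{GaMoGo02}
A.~Gajardo, A.~Moreira, and E.~Goles.
\newblock Complexity of Langton's ant.
\newblock {\em Discrete Appl. Math.}, 117:41--50, 2002.

\bibitem{Ja10}
D.~Janzing.
\newblock Is there a physically universal cellular automaton or Hamiltonian?
\newblock arXiv:1009.1720, 2010.

\bibitem{Ku97}
P.~K\r{u}rka.
\newblock On topological dynamics of Turing machines.
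\newblock {\em Theoret. Comput. Sci.}, 174:203--216, 1997.

\bibitem{La86}
C.~G. Langton.
\newblock Studying artificial life with cellular automata.
\newblock {\em Phys. D}, 22:120--149, 1986.

\bibitem{Lu25}
V.~Lutfalla.
\newblock Sideways on the highways.
\newblock arXiv:2505.05426, 2025.

\bibitem{MaGaHeMo18}
D.~Maldonado, A.~Gajardo, B.~Hellouin de Menibus, and A.~Moreira.
\newblock Nontrivial turmites are Turing-universal.
\newblock {\em J. Cell. Autom.}, 13:373--392, 2018.

\bibitem{Mo56}
E.~F. Moore.
\newblock Gedanken-experiments on sequential machines.
\newblock In {\em Automata Studies}, pages 129--153. Princeton University Press, 1956.

\bibitem{RuCo88}
Th.~W. Ruijgrok and E.~G.~D. Cohen.
\newblock Deterministic lattice gas models.
\newblock {\em Phys. Lett. A}, 133:415--418, 1988.

\bibitem{SaTo17}
V.~Salo and I.~T\"orm\"a.
\newblock A one-dimensional physically universal cellular automaton.
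\newblock In {\em Unveiling Dynamics and Complexity}, volume 10307 of {\em Lecture Notes in Comput. Sci.}, pages 375--386. Springer, 2017.

\bibitem{SaTo23}
V.~Salo and I.~T\"orm\"a.
\newblock A physically universal Turing machine.
\newblock {\em J. Comput. System Sci.}, 132:16--44, 2023.
\newblock arXiv:2003.10328.

\bibitem{Sc15}
L.~Schaeffer.
\newblock A physically universal cellular automaton.
\newblock In {\em Proceedings of ITCS 2015}, pages 237--246. ACM, 2015.

\end{thebibliography}

\end{document}
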